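# Wold-type decompositions for expansive m-concave operators of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an expansive $m$-concave operator, $m\ge3$. We prove that $T$ has a Wold-type decomposition on every invariant subspace if the singular values of $T^*T-I$ are $O((\log j)^{2/(m-2)}/j)$. This holds automatically when $\dim\ker T^*<\infty$, a case previously known only for $m=3$. We also show that the exponent $2/(m-2)$ cannot be replaced by any number larger than $1+2/(m-2)$. Consequently, Shimorin's question has a positive answer for operators with $T^*T-I$ in the Schatten class $\mathcal S_p$ exactly when $p\le1$.

## 1. Introduction

Hilbert spaces are complex and separable, operators are bounded, and subspaces are closed. An operator $T$ on $H$ is *expansive* if its *defect* $D=T^*T-I$ is positive. It is *$m$-concave* if
$$\sum_{j=0}^m(-1)^{m-j}\binom mjT^{*j}T^j\le0,$$
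and an *$m$-isometry* if equality holds.

Put $H_\infty=\bigcap_nT^nH$, and let $[F]$ denote the smallest invariant subspace containing $F$. The operator $T$ is *analytic* if $H_\infty=\{0\}$. It has the *wandering subspace property* if $[\ker T^*]=H$. It has a *Wold-type decomposition* if $H_\infty$ reduces $T$ to a unitary operator and $H=H_\infty\oplus[\ker T^*]$.

### Known results

Richter [7] and Shimorin [8] proved that every 2-concave operator has a Wold-type decomposition. Shimorin [8, p. 185] asked whether this extends to expansive $m$-concave operators for $m\ge3$. Sufficient conditions in the form of additional operator inequalities appear in [4, 6]. Expansivity cannot be dropped [1].

Kujur [5] showed that, for weighted shifts on directed trees, the answer is positive for $m=3$ and negative for $m\ge4$. Suciu [9] then obtained the strongest results known to me:

- An expansive **3-concave** operator with $\dim\ker T^*<\infty$ has a Wold-type decomposition on every invariant subspace.
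- There is an analytic expansive 3-isometry, with $\dim\ker T^*=\infty$, that lacks the wandering subspace property.

These results leave open the case of finite-dimensional cokernel for every $m\ge4$. They also leave open the case of compact defect, since the counterexamples in [5] and [9] have noncompact defect.

### New results

Write $s_j(X)$ for the $j$-th singular value (approximation number) of $X$.

**Theorem A.** *Let $m\ge3$ and let $T$ be expansive and $m$-concave. Suppose that there is a nondecreasing function $\omega\ge1$ with*
$$s_j(T^*T-I)\le\frac{\omega(j)}j\quad(j\ge1),\qquad\sum_{\nu\ge0}\omega(2^\nu)^{-(m-2)/2}=\infty.\tag{1.1}$$
*Then the restriction of $T$ to every invariant subspace has a Wold-type decomposition. Condition (1.1) holds in each of the following cases:*

1. *$\dim\ker T^*<\infty$;*
2. *$s_j(T^*T-I)=O\big((\log j)^{2/(m-2)}/j\big)$, and in particular when $T^*T-I$ is of trace class.*

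Case 1 extends Suciu's theorem to every order. Case 2 allows infinite-dimensional cokernel and is new even for $m=3$. The exponent of the logarithm is within $1$ of the best possible:

**Theorem B.** *Let $m\ge3$ and $c>1+\frac2{m-2}$. There is an analytic expansive $m$-isometry $T$ without the wandering subspace property such that $s_j(T^*T-I)=O((\log j)^c/j)$.*

The two theorems settle the question on the Schatten scale.

**Corollary.** *Fix $m\ge3$ and $p>0$. Every expansive $m$-concave operator with $T^*T-I\in\mathcal S_p$ has a Wold-type decomposition if and only if $p\le1$.*

The third theorem assumes no concavity, and it also bounds the number of generators of an invariant subspace.

**Theorem C.** *Let $T$ be analytic and expansive. Suppose that for some $C,a>0$,*
$$s_j(T^n)\le C(n/j)^a\qquad(1\le j\le n).\tag{1.2}$$
*Then every invariant subspace $M$ satisfies*
$$M=[M\ominus TM],\qquad\dim(M\ominus TM)\le\dim\ker T^*.$$
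*This applies to every analytic expansive $m$-concave operator with $\dim\ker T^*<\infty$. It also applies, for all $k\ge1$ and $\alpha\ge0$, to multiplication by $z^k$ on the Dirichlet-type space $D_\alpha$ with norm $\|f\|^2=\sum_n(n+1)^\alpha|\hat f(n)|^2$.*

The wandering subspace property for $z^k$ on $D_\alpha$ was studied in [2], and the theorems of Richter and Suciu give it for $0\le\alpha\le2$. Gamal' [3] proved the dimension bound for expansive operators quasisimilar to a shift of finite multiplicity. Section 7 also answers a question from [5] about directed trees.

The proof of Theorem A shares its outline with Suciu's. One passes to $[\ker T^*]^\perp$, chooses a defect vector there, and compares two bounds for a determinant. It also uses Richter's telescoping identity (2.2). The new ingredients are a lower bound for Toeplitz matrices (Lemma 3) and a factorization of these matrices that gains a square-summable factor on each side (Section 4).

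## 2. Preliminaries

The letter $C$ denotes a constant that may change from line to line. It depends only on fixed data such as $T$ and $m$.

We use the definition $s_j(X)=\inf\{\|X|_W\|:\operatorname{codim}W<j\}$. These numbers are unchanged by taking adjoints and do not increase under restriction or compression. For $X\ge0$, one may replace $\|X|_W\|$ in the definition by the supremum of $\langle Xx,x\rangle$ over unit vectors of $W$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm,
$$\begin{gathered}s_{i+j-1}(X+Y)\le s_i(X)+s_j(Y),\qquad s_{i+j-1}(XY)\le s_i(X)s_j(Y),\\ s_j(X)\le j^{-1/2}\|X\|_2.\end{gathered}\tag{2.1}$$

Let $T$ be expansive, and put
$$E=\ker T^*,\qquad L=(T^*T)^{-1}T^*,\qquad\beta(x)=\langle Dx,x\rangle=\|Tx\|^2-\|x\|^2.$$
Then $\|L\|\le1$ and $LT=I$. The operator $TL=L^*T^*=I-P_E$ is the orthogonal projection onto $TH$. Hence
$$\|y\|^2-\|Ly\|^2=\beta(Ly)+\|P_Ey\|^2.\tag{2.2}$$
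Let $P_n$ be the orthogonal projection onto $T^nH$. If $T$ is analytic, then $P_n\to0$ strongly. If $\dim E=d<\infty$, then $T^nH$ has codimension $nd$.

**Lemma 1.** *Let $r\ge1$, and let $(u_k)_{k\ge0}$ be a nonnegative sequence whose $r$-th forward differences are $\le0$. Then, for all integers $k\ge0$ and $h\ge1$,*
$$u_k\le r^r(1+k/h)^{r-1}\max_{0\le i\le r}u_{ih}.$$

*Proof.* We first recall the classical fact that every divided difference $[t_0,\dots,t_r]u$ at integers $0\le t_0<\dots<t_r$ is $\le0$. For consecutive nodes this is the hypothesis. Otherwise, choose an integer $t\in(t_0,t_r)$ that is not a node, and use induction on $t_r-t_0$ with the identity
$$(t_r-t_0)[t_0,\dots,t_r]u=(t-t_0)[t_0,\dots,t_{r-1},t]u+(t_r-t)[t_1,\dots,t_r,t]u.$$

Let $\pi$ be the polynomial of degree $<r$ that interpolates $u$ at nodes $t_1,\dots,t_r$. Newton's remainder formula now gives $u_k\le\pi(k)$ whenever $\prod_i(k-t_i)\ge0$.

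This product is nonnegative for at least one of the node sets $\{0,h,\dots,(r-1)h\}$ and $\{h,2h,\dots,rh\}$. Indeed, both products are nonnegative for $k\ge rh$. For $k<rh$, either one vanishes or they have opposite signs. For either node set, each of the $r$ Lagrange basis polynomials has modulus at most $(r+k/h)^{r-1}$ at $k$. ∎

**Lemma 2.** *Let $T$ be expansive and $m$-concave, $m\ge2$, and put $b_h(x)=\max_{0\le i<m}\beta(T^{ih}x)$. Then*
$$\|T^Nx\|^2-\|x\|^2\le CN(N/h)^{m-2}\,b_h(x)\qquad(N\ge h\ge1),\tag{2.3}$$
$$\beta(y)\le\frac C{n+1}\|y\|^2\qquad(y\in T^nH,\ n\ge0),\tag{2.4}$$
$$\|T^ky\|^2\le\Big(1+\frac k{n+1}\Big)^C\|y\|^2\qquad(y\in T^nH,\ n,k\ge0).\tag{2.5}$$

For $m=3$, compare [9, Lemma 2.1].

*Proof.* The sequence $u_k=\beta(T^kx)$ satisfies the hypothesis of Lemma 1 with $r=m-1$. Summing its conclusion over $k<N$ gives (2.3).

Inequality (2.4) is trivial for $n<m$. For $n\ge m$, put $h=\lfloor n/m\rfloor$. Applying Lemma 1 to the shifted sequences gives $u_n\le C\sum_{i<m}u_{s+ih}$ for $0\le s<h$. Summing over $s$,
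$$hu_n\le C\sum_{k<n}u_k\le C\|T^nx\|^2.$$
This is (2.4) for $y=T^nx$.

To get (2.5), iterate (2.4) and use $1+\frac C{i+1}\le\big(\frac{i+2}{i+1}\big)^C$, valid for $C\ge1$. ∎

## 3. A consequence of the failure of the wandering subspace property

**Lemma 3.** *Let $(a_s)_{s\in\mathbb Z}$ be complex numbers with $a_0>0$ and $\sigma=\sum_{s\le0}|a_s|^2<\infty$. Let $A_n=(a_{l-k})_{0\le l,k<n}$. There are $C_0,c_0>0$ such that*
$$\det(I+C_0A_nA_n^*)\ge e^{c_0n}\qquad(n\ge1).$$

*Proof.* Let $\Lambda$ be the triangular part of $A_n$ consisting of the entries with $l\le k$. Put $t=a_0/\sigma$, $\theta=1-a_0^2/\sigma\in[0,1)$ and $J=I-t\Lambda$. Then
$$\|J\|_2^2\le n(1-2ta_0+t^2\sigma)=n\theta.$$
The matrix $J+tA_n$ is triangular with ones on the diagonal, so its determinant is $1$.

Choose $\eta>0$ with $\rho:=(1+\eta)\theta+\eta<1$. Put $S=(1+\eta)J^*J+\eta I$ and $C'=(1+\eta^{-1})t^2$. Then
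$$(J+tA_n)^*(J+tA_n)\le S+C'A_n^*A_n.$$
We have $S^{-1}\le\eta^{-1}I$. The arithmetic–geometric mean inequality gives $\det S\le(\operatorname{tr}S/n)^n\le\rho^n$. Therefore
$$1\le\det S\cdot\det(I+C'A_nS^{-1}A_n^*)\le\rho^n\det(I+C'\eta^{-1}A_nA_n^*).\qquad∎$$

For $g\in H$ and a finite interval $\mathcal I$ of nonnegative integers, define
$$A_{\mathcal I}=\big(\langle L^kg,T^{*l}g\rangle\big)_{l,k\in\mathcal I}.$$

**Proposition 4.** *Let $T$ be analytic and expansive, with $[E]\ne H$. Then there is $g\in H$ with the following property. For each integer $q\ge1$ and each $b>0$, there is $\kappa_0>0$ such that, for every interval $\mathcal I$ of any length $n\ge1$, the inequalities*
$$s_{q(j-1)+1}(A_{\mathcal I})\le\kappa\,(n/j)^b\qquad(1\le j\le n)\tag{3.1}$$
*imply $\kappa\ge\kappa_0$.*

*Proof.* Let $Q=[E]^\perp\neq\{0\}$. Both $T$ and $L$ leave $[E]$ invariant, so $T^*$ and $L^*$ leave $Q$ invariant. We have $T^*L^*=I$, and $L^*T^*$ is the identity on $TH\supset Q$. Thus $R=L^*|_Q$ is an invertible contraction on $Q$, with inverse $T^*|_Q$.

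Suppose that $R$ is unitary. Since $LL^*=(T^*T)^{-1}\le I$, we get $(T^*T)^{-1}y=y$ for $y\in Q$, and hence $Ry=Ty$. Then $TQ=Q$, which contradicts analyticity.

Hence $I-RR^*\ne0$. Choose a unit vector $v\in Q$ with $g=(I-RR^*)^{1/2}v\ne0$. Then
$$|\langle y,g\rangle|^2\le\|y\|^2-\|R^*y\|^2\qquad(y\in Q).$$
Put $a_s=\langle g,R^{-s}g\rangle$, so that $a_0>0$. Taking $y=R^{*i}g$ and summing over $i\ge0$ gives $\sum_{s\le0}|a_s|^2\le\|g\|^2$. Moreover,
$$\langle L^kg,T^{*l}g\rangle=\langle g,R^{k-l}g\rangle=a_{l-k}.$$
So $A_{\mathcal I}$ is the matrix $A_n$ of Lemma 3. If (3.1) holds, then
$$c_0\le\frac1n\sum_{i=1}^n\log\big(1+C_0s_i(A_n)^2\big)\le q\int_0^1\log(1+C_0\kappa^2u^{-2b})\,du.$$
The integral tends to $0$ as $\kappa\to0$, by dominated convergence. ∎

## 4. Proof of Theorem A

### 4.1. Reductions

If $\dim E=d<\infty$, then (2.4) gives $s_{nd+1}(D)\le C/(n+1)$. So (1.1) holds with constant $\omega$. In case 2, take $\omega(j)=C(\log2j)^{2/(m-2)}$.

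The defect of a restriction of $T$ is a compression of $D$. All hypotheses therefore pass to invariant subspaces, and it suffices to decompose $T$ itself.

By (2.4), $D$ vanishes on $H_\infty$. Also $TH_\infty=H_\infty$, because $T$ is injective. Hence $H_\infty$ reduces $T$ to a unitary operator, as in [8, Proposition 3.4]. Restricting to $H_\infty^\perp$, we may assume that $T$ is analytic. We must prove that $[E]=H$.

### 4.2. Forward growth is controlled by backward decay

For an integer $h\ge1$, put $K=(m-1)h$ and define the nonnegative quadratic form
$$F_h(y)=\sum_{i=0}^{m-1}\beta(L^{ih}y)+\frac{\|y\|^2-\|L^Ky\|^2}h.$$

**Lemma 5.** *Let $n\ge m$ and $1\le j\le n$. There are an integer $h\ge1$ with $K=(m-1)h<n$ and a subspace $W'\subset H$ of codimension at most $(m-1)(j-1)$ such that*
$$\|T^{3n}L^Ky\|^2-\|L^Ky\|^2\le Cn\Big(\frac{n\,\omega(n)}j\Big)^{m-2}F_h(y)\qquad(y\in W').$$

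*Proof.* First let $h$ and $y$ be arbitrary. Put
$$w=L^Ky,\qquad\lambda=\|y\|^2-\|w\|^2,\qquad p_s=L^{K-s}y-T^sw\quad(0\le s\le K).$$
The vectors $p_s$ depend linearly on $y$. They satisfy
$$p_0=0,\qquad p_{s+1}=Tp_s+P_EL^{K-s-1}y,\tag{4.1}$$
and the last sum is orthogonal. Since $T^{ih}w=L^{K-ih}y-p_{ih}$, we have
$$b_h(w)\le2F_h(y)+2\max_{1\le i<m}\beta(p_{ih}).\tag{4.2}$$
By (4.1) and (2.2),
$$\begin{aligned}\|p_{s+1}\|^2-\|p_s\|^2&=\beta(p_s)+\|P_EL^{K-s-1}y\|^2\\&\le2\beta(T^sw)+2\big(\|L^{K-s-1}y\|^2-\|L^{K-s}y\|^2\big).\end{aligned}$$
Sum over $s$ and apply (2.3) with $N=K$. This gives
$$\|p_s\|^2\le2\lambda+C_1h\,b_h(w)\qquad(0\le s\le K),\tag{4.3}$$
where $C_1>0$ is independent of $h$ and $y$.

Now fix $\eta=\min\{1/m,\,1/(4C_1)\}$ and take
$$h=\max\{1,\lfloor\eta j/\omega(n)\rfloor\}.$$
Then $K<n$ and $h\ge\eta j/(2\omega(n))$. By (2.3) with $N=3n$, it suffices to find $W'$ on which $b_h(w)\le CF_h(y)$.

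Suppose that $h=1$, and take $W'=H$. By (2.2), each term $P_EL^{K-s-1}y$ in (4.1) has norm at most $\lambda^{1/2}$. There are only $m-1$ steps, so $\|p_s\|^2\le C\lambda\le CF_1(y)$. Now (4.2) gives the claim.

Suppose that $h>1$. Then $s_j(D)\le\omega(n)/j\le\eta/h$. The operator $D$ is compact, since (1.1) forces $\liminf\omega(i)/i=0$. So there is a subspace $W$ of codimension at most $j-1$ on which $\beta(x)\le(\eta/h)\|x\|^2$. Let
$$W'=\{y:\ p_{ih}\in W\text{ for }1\le i<m\}.$$
For $y\in W'$, inequalities (4.2) and (4.3) give
$$b_h(w)\le2F_h(y)+4\eta\lambda/h+\tfrac12b_h(w).$$
Since $\lambda/h\le F_h(y)$, the claim follows. ∎

### 4.3. Factorization of the Toeplitz matrix

Suppose that $[E]\ne H$, and take $g$ from Proposition 4. Let $n=2^\nu\ge m$ and $\mathcal I=\{2n,\dots,3n-1\}$. Put
$$x_k=L^kg,\qquad\gamma_l=L^lP_lg,$$
so that $T^l\gamma_l=P_lg$.

Define $V:H\to H^{3n}$ by $Vy=(D^{1/2}T^iy)_{0\le i<3n}$. Then $\|Vy\|^2=\|T^{3n}y\|^2-\|y\|^2$. For $l\in\mathcal I$, let $\zeta_l\in H^{3n}$ be the vector $(D^{1/2}T^i\gamma_l)_{0\le i<l}$ followed by zeros.

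Since $T^{*l}T^l=I+\sum_{i<l}T^{*i}DT^i$, we have
$$\langle x_k,T^{*l}g\rangle=\langle T^lx_k,T^l\gamma_l\rangle=\langle x_k,\gamma_l\rangle+\langle Vx_k,\zeta_l\rangle.$$
Let $X$, $\Gamma$, $Z$ be the operators with domain $\mathbb C^{\mathcal I}$ whose columns are the vectors $x_k$, $\gamma_l$, $\zeta_l$ respectively. Then
$$A_{\mathcal I}=\Gamma^*X+Z^*VX.\tag{4.4}$$
We estimate the four factors for $1\le j\le n$.

**The factors $X$ and $\Gamma$.** By (2.1),
$$s_j(X)\le(n/j)^{1/2}\|g\|,\qquad s_j(\Gamma)\le(n/j)^{1/2}\|P_ng\|.\tag{4.5}$$

**The factor $Z$.** Consider the seminorm $\varphi_l(y)=(\|y\|^2-\|L^ly\|^2)^{1/2}$. We have $\|\zeta_l\|=\varphi_l(P_lg)$, and
$$\varphi_l(y)^2\le C\,\frac ls\,\|y\|^2\qquad(y\in T^sH,\ s\ge1).$$
This inequality is trivial for $s<2l$. For $s\ge2l$ it follows from (2.4), because $\varphi_l(y)^2=\sum_{i=1}^l\beta(L^iy)$ and $L^iy\in T^{s-l}H$.

Let $g_\mu=(P_{2^\mu}-P_{2^{\mu+1}})g$. These vectors are orthogonal, and $\sum_\mu\|g_\mu\|^2\le\|g\|^2$. By analyticity, $P_lg=\sum_{\mu\ge\nu}P_lg_\mu$ for $l\in\mathcal I$. Also $P_lg_\mu\in T^{2^\mu}H$. Hence $\|\zeta_l\|\le C\delta_\nu$, where
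$$\delta_\nu=\sum_{\mu\ge\nu}2^{(\nu-\mu)/2}\|g_\mu\|.$$
By (2.1) and Young's convolution inequality,
$$s_j(Z)\le C\delta_\nu(n/j)^{1/2},\qquad\sum_\nu\delta_\nu^2<\infty.\tag{4.6}$$

**The factor $VX$.** Put $d_s=\|x_{s-1}\|^2-\|x_s\|^2$, so that $\beta(x_s)\le d_s$ by (2.2). Define $\varepsilon_\nu\ge0$ by $\varepsilon_\nu^2=\sum_{n<s\le4n}d_s$. Then $\sum_\nu\varepsilon_\nu^2\le2\|g\|^2$.

Take $h$, $K$, $W'$ from Lemma 5. Write $X=L^KY$, where $Y$ has columns $x_{k-K}$ for $k\in\mathcal I$. The quadratic form $\xi\mapsto F_h(Y\xi)$ on $\mathbb C^{\mathcal I}$ has trace
$$\sum_{k\in\mathcal I}F_h(x_{k-K})\le\sum_{i=0}^{m-1}\sum_{k\in\mathcal I}d_{k-K+ih}+\frac1h\sum_{k\in\mathcal I}\ \sum_{k-K<s\le k}d_s\le2m\,\varepsilon_\nu^2.$$
Here all indices lie in $(n,4n]$ because $K<n$, and each $d_s$ occurs at most $K$ times in the last double sum.

It follows that $F_h(Y\xi)\le2m\varepsilon_\nu^2\|\xi\|^2/j$ on a subspace of codimension at most $j-1$. Its intersection with $Y^{-1}(W')$ has codimension at most $m(j-1)$. Applying Lemma 5 on this intersection gives
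$$s_{m(j-1)+1}(VX)\le C\varepsilon_\nu\,\omega(n)^{(m-2)/2}(n/j)^{(m-1)/2}.\tag{4.7}$$

**Conclusion.** Combining (4.4)–(4.7) by means of (2.1), we obtain
$$s_{(m+3)(j-1)+1}(A_{\mathcal I})\le\kappa_\nu(n/j)^{m/2}\qquad(1\le j\le n),$$
where
$$\kappa_\nu=C\big(\|P_{2^\nu}g\|+\varepsilon_\nu\delta_\nu\,\omega(2^\nu)^{(m-2)/2}\big).$$
The first term tends to $0$. The series $\sum\varepsilon_\nu\delta_\nu$ converges, while $\sum\omega(2^\nu)^{-(m-2)/2}$ diverges. Hence $\liminf\kappa_\nu=0$, which contradicts Proposition 4. Theorem A is proved. ∎

## 5. Proof of Theorem B

As in Suciu's example [9, Proposition 3.1], we exhibit a bounded functional that annihilates the orbits of the wandering vectors. Here those vectors enter a graded space at sparse times, which makes the defect small.

### Parameters

Put $p=m-1\ge2$ and $\gamma=1-1/c$. The assumption on $c$ means that $\gamma>2/m$. We can therefore choose $\tau>0$ with
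$$1-\gamma<2\tau<p\gamma-1.$$
Set $n_0=0$ and, for $j\ge1$,
$$N_j=\lceil\exp(j^{1/c})\rceil,\qquad n_j=\sum_{i=1}^jN_i,\qquad a_j=j^{-\tau}N_jn_j^{p/2-1},\qquad A_j=\sum_{i=1}^ja_i.$$
Since $N_j\le N_{j+1}\le2eN_j$, we have $A_{j+1}\le CA_j$.

For $1\le i\le j$ we have $j^{1/c}-i^{1/c}\le(j-i)j^{-\gamma}$. So $N_i\ge N_j/(2e)$ whenever $j-i<j^\gamma$, and hence $n_j\ge j^\gamma N_j/(2e)$. Comparison with an integral gives $A_j\ge(2/p)j^{-\tau}n_j^{p/2}$. Consequently
$$\sum_j\frac{a_j^2}{N_jn_j^{p-1}}\le C\sum_jj^{-2\tau-\gamma}<\infty,\qquad\sum_j\frac{N_j^p}{A_j^2}\le C\sum_jj^{2\tau-p\gamma}<\infty.\tag{5.1}$$

Let $\mathcal K$ be the Hilbert space of sequences $Y=(Y_j)_{j\ge1}$ with
$$\|Y\|_{\mathcal K}^2=\sum_jN_jn_j^{p-1}|Y_j|^2<\infty.$$
Define
$$\ell(Y)=\sum_{i\ge1}a_iY_i,\qquad M_j(Y)=\frac1{A_j}\sum_{i=1}^ja_iY_i.$$
By (5.1) and the Cauchy–Schwarz inequality, $\ell$ is a nonzero bounded functional on $\mathcal K$, and $\sum_jN_j^p|M_j(Y)|^2\le C\|Y\|_{\mathcal K}^2$.

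Let $\mathcal V_k=\{Y\in\mathcal K:Y_1=\dots=Y_k\}$. Then $\mathcal V_1=\mathcal K$, each $\mathcal V_{k+1}$ has codimension one in $\mathcal V_k$, and $\bigcap_k\mathcal V_k=\{0\}$.

### A polynomial family of norms

For $t\in\mathbb Z$, write $r_j=t+n_j$ and define
$$w_{t,j}(Y)=(r_j^p-r_{j-1}^p-N_j^p)|Y_j|^2+N_j^p\big(|M_j(Y)|^2+|M_j(Y)-Y_j|^2\big),$$
$$q_t(Y)=t^p|Y_1|^2+\sum_{j\ge1}w_{t,j}(Y).$$
For fixed $t$ we have $r_j^p-r_{j-1}^p=O(N_jn_j^{p-1})$, so $q_t$ is a bounded Hermitian form on $\mathcal K$. For fixed $Y$, the value $q_t(Y)$ is a polynomial in $t$ of degree at most $p$.

If $Y\in\mathcal V_k$, then $M_j(Y)=Y_j=Y_k$ for $j\le k$. The first $k$ terms telescope, and
$$q_t(Y)=r_k^p|Y_k|^2+\sum_{j>k}w_{t,j}(Y).\tag{5.2}$$

Suppose that $Y\in\mathcal V_k$ and $t\ge-n_k$, and put $\rho_j=N_j+r_j$. We claim that, with $C$ independent of $t$ and $k$,
$$\rho_k^p|Y_k|^2+\sum_{j>k}N_j\rho_j^{p-1}|Y_j|^2\le Cq_t(Y),\tag{5.3}$$
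$$0\le q_{t+1}(Y)-q_t(Y)\le p^2\Big(\rho_k^{p-1}|Y_k|^2+\sum_{j>k}N_j\rho_j^{p-2}|Y_j|^2\Big).\tag{5.4}$$

To prove (5.3), let $j>k$. Then $r_{j-1}\ge0$, so $r_j^p-r_{j-1}^p\ge N_j^p$ and $r_j\ge\rho_j/2$. Since $|M_j(Y)|^2+|M_j(Y)-Y_j|^2\ge|Y_j|^2/2$, we get
$$w_{t,j}(Y)\ge\tfrac12(r_j^p-r_{j-1}^p)|Y_j|^2\ge\tfrac12N_jr_j^{p-1}|Y_j|^2.$$
Next,
$$M_{k+1}(Y)-Y_{k+1}=\frac{A_k}{A_{k+1}}(Y_k-Y_{k+1}).$$
Hence $|Y_k|\le|M_{k+1}(Y)|+C|M_{k+1}(Y)-Y_{k+1}|$, and so $N_k^p|Y_k|^2\le Cw_{t,k+1}(Y)$. Together with (5.2), this proves (5.3).

To prove (5.4), put $f(u)=(u+1)^p-u^p$. By (5.2),
$$q_{t+1}(Y)-q_t(Y)=f(r_k)|Y_k|^2+\sum_{j>k}\big(f(r_j)-f(r_{j-1})\big)|Y_j|^2.$$
For $u\ge0$ we have $0\le f(u)\le p(u+1)^{p-1}$ and $0\le f'(u)\le p^2(u+1)^{p-2}$. Since $r_j+1\le\rho_j$, (5.4) follows.

### The operator

Let $k(t)=\min\{k\ge1:t+n_k\ge0\}$. Let $H_t$ be the space $\mathcal V_{k(t)}$ with norm $q_t^{1/2}$. By (5.3), for each fixed $t$ this norm is equivalent to the norm of $\mathcal K$, so $H_t$ is a Hilbert space. Put
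$$H=\bigoplus_{t\in\mathbb Z}H_t,$$
and let $T$ map $H_t$ to $H_{t+1}$ by the inclusion $\mathcal V_{k(t)}\subset\mathcal V_{k(t+1)}$.

By (5.3) and (5.4), $T$ is bounded and expansive. It is an $m$-isometry because $q_t$ has degree at most $m-1$ in $t$. It is analytic because every component of a vector in $\bigcap_nT^nH$ belongs to $\bigcap_k\mathcal V_k=\{0\}$.

### The wandering subspace property fails

We have $TH_{t-1}=H_t$ unless $t=-n_k$ for some $k\ge1$. In that case $TH_{t-1}=\mathcal V_{k+1}$ has codimension one in $H_t=\mathcal V_k$. Consider the nonzero sequence
$$e^{(k)}=A_k^{-1}\mathbf 1_{\{1,\dots,k\}}-A_{k+1}^{-1}\mathbf 1_{\{1,\dots,k+1\}}\in\mathcal V_k.$$
It satisfies $\ell(e^{(k)})=0$, and $M_j(e^{(k)})=0$ for all $j>k$.

Polarize (5.2) at $t=-n_k$, and pair $e^{(k)}$ with any $Y\in\mathcal V_{k+1}$. Every term vanishes:

- The first term vanishes because $r_k=0$.
- For $j=k+1$, we have $r_{k+1}^p-r_k^p-N_{k+1}^p=0$, $M_{k+1}(e^{(k)})=0$, and $M_{k+1}(Y)-Y_{k+1}=0$.
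- For $j>k+1$, we have $e^{(k)}_j=M_j(e^{(k)})=0$.

So $\ker T^*$ is the closed span of the vectors $e^{(k)}\in H_{-n_k}$. The nonzero bounded functional $(x_t)_t\mapsto\ell(x_0)$ on $H$ annihilates every $T^ne^{(k)}$. Hence $[\ker T^*]\ne H$.

### The singular values of the defect

For $R\ge2$, let $W_R$ consist of those $x=(x_t)\in H$ such that $(x_t)_j=0$ whenever $0\le t+n_j<R-N_j$. At most $(\log R)^c$ indices $j$ satisfy $N_j<R$, and each contributes at most $R$ values of $t$. Thus
$$\operatorname{codim}W_R\le R(\log R)^c.$$

For $x\in W_R$, apply (5.3) and (5.4) to each $x_t$ with $k=k(t)$. Only terms with $\rho_j\ge R$ remain, so
$$\beta(x)=\sum_t\big(q_{t+1}(x_t)-q_t(x_t)\big)\le\frac CR\|x\|^2.$$
For large $i$, the choice $R=i/(2(\log i)^c)$ gives $s_i(D)\le C(\log i)^c/i$. Theorem B is proved. ∎

This defect belongs to every Schatten class of exponent greater than $1$. Together with case 2 of Theorem A, this proves the Corollary.

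## 6. Proof of Theorem C

**An orbit estimate.** For a linear map $G:\mathbb C^r\to H$, put
$$O_n=[\,G,\ T^*G,\ \dots,\ T^{*(n-1)}G\,]:\mathbb C^{rn}\to H.$$
For $l<n$ we have $T^{*l}=T^{*n}L^{*(n-l)}P_l$. So $O_n=T^{*n}Z_n$, where $Z_n=[L^{*(n-l)}P_lG]_{0\le l<n}$. By analyticity,
$$\|Z_n\|_2^2\le\sum_{l<n}\|P_lG\|_2^2=o(n).$$
By (1.2) and (2.1), there are numbers $\epsilon_n\to0$ such that
$$s_{2j-1}(O_n)\le\epsilon_n(n/j)^{a+1/2}\qquad(1\le j\le n).\tag{6.1}$$
In particular, $s_n(O_n)\to0$.

**Generation.** The hypotheses pass to invariant subspaces, so it suffices to show that $[E]=H$. Suppose not. Take $g$ from Proposition 4, let $G$ have the single column $g$, and let $\mathcal I=\{0,\dots,n-1\}$. Then $A_{\mathcal I}=O_n^*X$, where $X$ has columns $L^kg$. By (6.1) and (2.1),
$$s_{3j-2}(A_{\mathcal I})\le\epsilon_n\|g\|(n/j)^{a+1}.$$
This contradicts Proposition 4.

**The dimension bound.** We may assume that $d=\dim E<\infty$. Suppose that $M\ominus TM$ contains a subspace $F$ of dimension $d+1$, and put $M_0=[F]$. Then $M_0=F\oplus TM_0$.

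Thus $T$ and $T|_{M_0}$ are Fredholm, with indices $-d$ and $-d-1$. By additivity of the index for triangular operator matrices, $B=T^*|_{M_0^\perp}$ is Fredholm with index $-1$.

For $y\in TH$ we have $\|y\|=\|L^*T^*y\|\le\|T^*y\|$. Hence the spectral subspace of $B^*B$ for $[0,1)$ has dimension at most $d$. Since $\dim\ker B^*<\infty$, the polar decomposition shows that the corresponding spectral subspace of $BB^*$ is also finite-dimensional. Let $G$ be an isometry from some $\mathbb C^r$ onto it. Then $BB^*+GG^*\ge I$.

For this $G$, the operator $U_n=[B^n,\ O_n]:M_0^\perp\oplus\mathbb C^{rn}\to M_0^\perp$ satisfies
$$U_nU_n^*-I=\sum_{l<n}B^l(BB^*+GG^*-I)B^{*l}\ge0.$$
So $U_n$ is onto, and $\|U_nv\|\ge\|v\|$ for $v\perp\ker U_n$. Its index is $rn-n$, so $\dim\ker U_n=rn-n$.

It follows that $(\{0\}\oplus\mathbb C^{rn})\cap(\ker U_n)^\perp$ has dimension at least $n$. Therefore $s_n(O_n)\ge1$ for every $n$, which contradicts (6.1).

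**The two applications.** Let $T$ be expansive and $m$-concave with $1\le d<\infty$. Apply (2.5) on $T^iH$ with $i=\lfloor(j-1)/d\rfloor$. This subspace has codimension less than $j$, so $s_j(T^n)^2\le(1+dn/j)^C$.

For multiplication by $z^k$ on $D_\alpha$, restriction to $z^{j-1}D_\alpha$ gives $s_j(T^n)^2\le(1+kn/j)^\alpha$. In both cases (1.2) holds. ∎

## 7. Two remarks

**A question of Kujur.** Consider a countable, leafless, rootless directed tree with infinite branching index, all of whose generations are infinite. Kujur [5, Section 7] asks whether every such tree carries an analytic expansive 4-isometric weighted shift without the wandering subspace property. The answer is no.

Take the two-sided path $\cdots\to u_1\to u_0\to u_{-1}\to\cdots$ and attach an infinite ray at each vertex $u_{3^i}$, $i\ge1$. This tree has all the listed properties. Let $T$ be any analytic expansive $m$-concave weighted shift on it, and let $e_v$ be the basis vector at a vertex $v$.

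The operator $L$ sends each basis vector to a multiple of the basis vector at the parent. So there is an integer $q$ with $L^{n+q}e_v\in\mathbb Ce_{u_n}$ for all large $n$. For $n=3^i$, each of $u_{n+1},\dots,u_{2n}$ has exactly one child, so $e_{u_n}\in T^nH$.

By (2.5), the vectors $T^{n+q}L^{n+q}e_v$ are bounded along these $n$. By analyticity they tend weakly to $0$. On the other hand,
$$e_v-T^kL^ke_v=\sum_{s<k}T^sP_EL^se_v\in[E]\qquad(k\ge1).$$
As in Richter's argument [7], it follows that $e_v\in[E]$. Hence $T$ has the wandering subspace property.

**What remains open.** Theorems A and B do not decide whether the condition $s_j(T^*T-I)=O((\log j)^c/j)$ suffices when $\frac2{m-2}<c\le1+\frac2{m-2}$.

## References

1. A. Anand, S. Chavan, S. Trivedi, *Analytic m-isometries without the wandering subspace property*, Proc. Amer. Math. Soc. 148 (2020), 2129–2142.
2. E. A. Gallardo-Gutiérrez, J. R. Partington, D. Seco, *On the wandering property in Dirichlet spaces*, arXiv:1904.02974.
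3. M. F. Gamal', *On expansive operators that are quasisimilar to the unilateral shift of finite multiplicity*, J. Operator Theory 93 (2025), 355–391.
4. S. Ghara, R. Gupta, Md. R. Reza, *Analytic m-isometries and weighted Dirichlet-type spaces*, J. Operator Theory 88 (2022), 445–477.
5. A. Kujur, *Wold-type decompositions for norm-increasing m-concave weighted shifts on directed trees*, arXiv:2609.14662.
6. A. Olofsson, *Wandering subspace theorems*, Integral Equations Operator Theory 51 (2005), 395–409.
7. S. Richter, *Invariant subspaces of the Dirichlet shift*, J. Reine Angew. Math. 386 (1988), 205–220.
8. S. Shimorin, *Wold-type decompositions and wandering subspaces for operators close to isometries*, J. Reine Angew. Math. 531 (2001), 147–189.
9. L. Suciu, *Hereditary Wold decompositions for expansive three-concave operators*, arXiv:2612.08316.
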